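# Scheduling with a Limited Testing Budget in Near-Linear Time

Claude

*Autonomous unpublished manuscript*

### An Efficient Approximation Scheme and the Exact Matching Barrier

**Abstract.** In scheduling with a limited testing budget, paying a job-specific cost lowers a job's processing time, and the payments must fit into a given budget. Damerius et al. [7] proved that minimizing the total completion time on one machine is NP-hard. They gave a PTAS that solves $n^{O(1/\epsilon^2)}$ linear programs, and they asked about faster combinatorial algorithms and about multiple machines.

We answer both questions with a deterministic combinatorial EPTAS. It works on any number of uniformly related machines, never exceeds the budget, and runs in time $O(n\log n)+2^{O(\epsilon^{-1/2}\log^4(1/\epsilon))}$. We also prove that an FPTAS exists, even for one machine, if and only if bipartite exact matching with binary-encoded weights is solvable in polynomial time. Finally, for the oblivious variant we lower the ratio achievable in polynomial time from $4+\epsilon$ to the optimal value $4$, again on related machines.

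## 1 Introduction

The time that a job takes can often be reduced by preparing it, for example by passing a program through an optimizer. Dürr et al. [11] formalized this as *scheduling with testing*, where the preparation occupies the machine. Damerius, Kling, Li, Xu and Zhang [7] considered preparation that is bought from outside. In their problem, *Scheduling with a Limited Testing Budget* (SLTB), job $j$ takes time $p_j^\wedge$ unless we pay $c_j$ to test it, in which case it takes time $p_j^\vee\le p_j^\wedge$. At most $B$ may be spent. The values $p_j^\vee$ are known in the *offline* version and hidden in the *oblivious* version.

We study the total completion time objective, denoted $\mathrm{SLTB_{TC}}$. Here the benefit of a test depends on the job's position in the schedule, and so on all the other tests. The main result of [7] is a PTAS for the offline version on one machine. It enumerates the last $\Theta(1/\epsilon^2)$ jobs of the schedule and rounds a linear program for each choice. Armbruster et al. [3] later solved the case of unit testing costs exactly. For general costs, to our knowledge, the PTAS has not been improved.

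### 1.1 Our Contributions

Table 1 compares our results with earlier ones. The main result is an efficient PTAS (EPTAS) whose dependence on $\epsilon$ is additive and subexponential in $1/\epsilon$. Its running time stays $O(n\log n)$ even for $\epsilon=(\log n)^{-\alpha}$ with any fixed $\alpha<2$. The number of machines is part of the input.

We do not decide whether an FPTAS exists. We show that this question is equivalent to an open question about matchings. In particular, a deterministic FPTAS would derandomize bipartite exact matching.

| Setting (general costs) | Previous [7], one machine | This paper, related machines |
|---|---|---|
| Offline scheme | PTAS, $n^{O(1/\epsilon^2)}$ | EPTAS, $O(n\log n)+2^{\tilde O(1/\sqrt\epsilon)}$ (Thm. 1) |
| Offline FPTAS | when all $p_j^\vee$ are equal | exists iff Weighted Exact Matching is in P (Thm. 2) |
| Oblivious, polynomial time | $4+\epsilon$, lower bound $4$ | $4$ (Thm. 3) |

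*Table 1: Results for the total completion time objective.*

**Paper Organization.** Section 2 fixes notation, and Section 3 states the theorems and explains the ideas. Section 4 presents the EPTAS, with proofs in Appendix A. Appendices B and C treat the equivalence and the oblivious version.

### 1.2 Related Work

**Scheduling with Testing.** Tests that consume machine time were studied in [11], with job-specific durations in [2], and with job weights in [6]. In the budgeted model, Armbruster et al. [3] gave a strongly polynomial algorithm for unit costs on related machines. They also viewed jobs as intervals $[p_j^\vee,p_j^\wedge]$ and cast the problem as a special case of exact matching. Our hardness reduction goes in the opposite direction and needs non-uniform costs.

**Budgeted and Exact Matching.** Budgeted matching has a PTAS [4] and an EPTAS [8]. These schemes maximize profit and may leave vertices unmatched, so they do not produce schedules. Berger et al. [4] observed that an FPTAS for budgeted matching would solve exact matching.

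Exact matching was posed in [18] and has a randomized polynomial-time algorithm [17]. A recent preprint [9] claims a deterministic one for bipartite graphs, and another [12] gives a deterministic subexponential one for general graphs. We use neither. With binary-encoded weights, only a randomized pseudopolynomial algorithm is known (see [3]).

**Approximation Techniques.** We build on several classical ideas:

- geometric rounding, and the weak interaction between jobs of very different sizes [1, 20];
- majorization [16];
- the metric entropy of convex functions [5, 10];
- pruning and scaling in dynamic programs [13, 15].

We prove the versions that we need.

## 2 Preliminaries

An instance $\mathcal I$ consists of a set $J$ of $n$ jobs, nonnegative rationals $p_j^\vee\le p_j^\wedge$ and $c_j$, a budget $B$, and $m\le n$ machines with speeds $s_1,\dots,s_m>0$. A set $S\subseteq J$ of tested jobs is *feasible* if $c(S)\le B$. The *size* $p_j^S$ of job $j$ is $p_j^\vee$ if $j\in S$ and $p_j^\wedge$ otherwise. Running times count arithmetic operations and comparisons on numbers of polynomial length. Logarithms are binary.

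A job of size $p$ that is $k$-th last on machine $\ell$ contributes $kp/s_\ell$ to the total completion time. Let $w_1\le w_2\le\cdots$ list the multiset $\{k/s_\ell: k\ge1,\ \ell\in[m]\}$, and let $w_0=0$. For sizes $p_{(1)}\ge p_{(2)}\ge\cdots$, the optimal schedule has value $\sum_i w_ip_{(i)}$ and can be found in time $O(n\log n)$ [14]. So only $S$ has to be chosen. On one machine of speed 1 we have $w_i=i$.

The number of weights that are at most $x$ is $\sum_\ell\lfloor xs_\ell\rfloor$, which is superadditive in $x$. Hence
$$w_{a+b}\le w_a+w_b .\tag{1}$$

Define the convex function $W(x)=\int_0^x w_{\lceil z\rceil}\,dz$. By (1), $W(n)\le n^2w_1$. For a nonnegative step function $N$ with bounded support, let $\Phi(N)=\int_0^\infty W(N(t))\,dt$.

A finite multiset $P$ of sizes has a *profile* $N_P$ and a *truncated load* $G_P$:
$$N_P(t)=|\{p\in P:p>t\}|,\qquad G_P(t)=\sum_{p\in P}\min(p,t)=\int_0^tN_P .$$
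Then $\Phi(N_P)=\sum_iw_ip_{(i)}$. We write $N_S$ for the profile of $(p_j^S)_{j\in J}$ and $\Phi(S)=\Phi(N_S)$. The optimum $\mathrm{OPT}$ is the least $\Phi(S)$ over feasible $S$.

## 3 Overview of Techniques

### 3.1 Offline SLTB: An Efficient Scheme

**Theorem 1.** *For every $\epsilon\in(0,1/2]$, offline $\mathrm{SLTB_{TC}}$ on uniformly related machines has a deterministic $(1+\epsilon)$-approximation algorithm with running time $O(n\log n)+2^{O(\epsilon^{-1/2}\log^4(1/\epsilon))}$.*

The objective is not additive over jobs, but the truncated load is. Moreover, approximating the truncated load is enough to approximate the objective. We therefore summarize a partial solution by its truncated load and its exact cost. Truncated loads are concave, and on a dyadic interval a concave function is described to relative error $\gamma$ by $O(1/\sqrt\gamma)$ linear pieces. This is the source of the exponent $1/2$.

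Sizes may span $\Theta(\log n)$ dyadic scales, which is too many to summarize at once. We first modify the instance so that each testing decision involves only $O(\log(1/\epsilon))$ consecutive scales. We then compute a short list of candidate decisions for each scale. Distant scales barely interact, so a dynamic program with a sliding window can pick one candidate per scale. Costs are never rounded.

### 3.2 Offline SLTB: The Barrier to an FPTAS

An instance of *Weighted Exact Matching* (WEM) consists of a simple bipartite graph with some red edges, nonnegative integer edge weights in binary, and integers $k,A\ge0$. It asks for a perfect matching with exactly $k$ red edges and weight at least $A$. All perfect matchings have the same size, so the "at most" version is equivalent. *Exact Matching* (EM) is the bipartite problem without weights.

**Theorem 2.** *The following are equivalent for offline $\mathrm{SLTB_{TC}}$:*

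1. *there is an FPTAS on one machine;*
2. *there is an FPTAS on uniformly related machines;*
3. *WEM is in P.*

*If testing costs are integers written in unary, the same equivalence holds with EM in place of WEM, and a randomized FPTAS exists unconditionally.*

The reduction turns each edge into a job whose two sizes are the edge's endpoints. Costs are chosen to cancel the first-order effect of a test. The remaining quadratic term forces the untested jobs to form a perfect matching. Small perturbations of sizes and costs then encode colors and weights.

### 3.3 Oblivious SLTB

**Theorem 3.** *Oblivious $\mathrm{SLTB_{TC}}$ on uniformly related machines has a deterministic polynomial-time $4$-competitive algorithm.*

The algorithm is that of [7], run with accuracy $\Theta(1/n)$. A sharper convexity estimate absorbs the approximation error. By [7], no deterministic algorithm has a smaller constant ratio, even on one machine.

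## 4 Offline Setting for SLTB under Total Completion Time Minimization

It suffices to reach ratio $1+O(\epsilon)$ for $\epsilon=1/q$, where $q\ge16$ is a power of two. We use the parameters
$$L=2\log q+1,\qquad d=3\log q,\qquad r=\lceil\sqrt{qd}\,\rceil,\qquad \beta=(1+r^{-2})^2 .$$
They satisfy $\epsilon^2=2^{1-L}$ and $\beta^d\le e^{2\epsilon}$.

### 4.1 Profiles and Truncated Loads

We begin with a coarse estimate of the optimum.

**Lemma 4.** *In time $O(n\log n)$ we can find a feasible set of value $0$, or a number $p^*>0$ with $p^*\ge\max_jp_j^\vee$ and $w_1p^*\le\mathrm{OPT}\le n^2w_1p^*$.*

We assume the second case. The set $\mathcal Z=\{2^iw_1p^*:0\le i\le\lceil2\log n\rceil\}$ then contains a *correct guess*, that is, a number $Z$ with $\mathrm{OPT}\le Z\le2\,\mathrm{OPT}$.

The next two lemmas contain the properties of the objective that the scheme relies on.

**Lemma 5.** *For $\lambda\ge1$ we have $\Phi(\lambda N)\le\lambda^2\Phi(N)$. Moreover, if $N(t)\le N'(t)+N''(t/\epsilon^2)$ for all $t$, then $\Phi(N)\le\Phi(N')/(1-\epsilon)+\epsilon\,\Phi(N'')$.*

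**Lemma 6.** *If $\lambda\ge1$ and $G_P\le\lambda G_Q$ pointwise, then $\Phi(N_P)\le\lambda^2\Phi(N_Q)$.*

### 4.2 First Phase: Making each decision local

Scale all sizes so that $p^*=qn^2$. Let $K=\lceil\log(qn^4)\rceil$ and
$$\Gamma=\{2^k(1+i/q):k\in\mathbb Z_{\ge0},\ i\in\{0,\dots,q-1\}\}.$$
We transform the instance in three steps.

1. **Commit.** Test every job with $p_j^\wedge>n^2p^*$. That is, subtract $c_j$ from the budget, and set $p_j^\wedge\gets p_j^\vee$ and $c_j\gets0$.
2. **Round.** Replace every size by the least element of $\Gamma$ that is at least as large.
3. **Split.** Replace every job with $p_j^\vee<\epsilon^2p_j^\wedge$ by two jobs. The first has both sizes equal to $p_j^\vee$ and cost $0$. The second has sizes $0$ and $p_j^\wedge$ and cost $c_j$.

Call the resulting instance $\mathcal I'$ and its budget $B'$. It has at most $2n$ jobs.

**Lemma 7.** *We have $\mathrm{OPT}(\mathcal I')\le e^{5\epsilon}\,\mathrm{OPT}$. Every feasible set of $\mathcal I'$ yields a feasible set of $\mathcal I$ of no larger value.*

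From now on we work in $\mathcal I'$, while $\mathrm{OPT}$ still refers to the scaled instance $\mathcal I$. Partition the jobs into *groups* $J_k=\{j:2^{k-1}<p_j^\wedge\le2^k\}$ for $0\le k\le K$, and put $J_k=\emptyset$ for $k>K$. The splitting step ensures that
$$\text{both sizes of every job in }J_k\text{ lie in }\{0\}\cup\Gamma_k,\quad\text{where }\Gamma_k=\Gamma\cap(2^{k-L},2^k].\tag{2}$$
The *type* of a job is its pair of sizes. Each group has at most $q(qL+1)\le q^3=2^d$ types.

### 4.3 Second Phase: Covering each group by a short list

**Definition 8.** For $S\subseteq X\subseteq J_k$, let $G_{X,S}(t)=\sum_{j\in X}\min(p_j^S,t)$. A set $S'\subseteq X$ *$\lambda$-dominates* $S$ if $c(S')\le c(S)$ and $G_{X,S'}\le\lambda G_{X,S}$ pointwise. A list of subsets of $X$ is a *$\lambda$-cover* of $X$ if every subset of $X$ is $\lambda$-dominated by a member of the list.

Covers can be short because few truncated loads differ substantially from each other.

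**Lemma 9.** *Fix $k$, and consider the functions $G_P$ where $P$ has at most $2n$ elements, all in $\{0\}\cup\Gamma_k$. They can be partitioned into at most $\Lambda=\log(4n)\cdot q^{O(rL)}$ classes such that $G'\le\beta G$ for all $G,G'$ in the same class.*

The classes appear only in the analysis. The algorithm prunes greedily.

> **Algorithm 1: Cover$(J_k)$**
>
> 1. Build a binary tree of height at most $d$ whose leaves are the types that occur in $J_k$. Each node represents the set $X$ of jobs whose types lie below it.
> 2. At a leaf $X$, for each $u\in\{0\}\cup\{\min(|X|,\lfloor g\rfloor):g\in\Gamma\}$, list the set that tests all but the $u$ most expensive jobs of $X$.
> 3. At an inner node, form all unions of one set from each child's list. Scan them in order of nondecreasing cost, and keep a set unless a set kept earlier $\beta$-dominates it.
> 4. Return the list $\mathcal L_k$ of the root.

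For an empty group we put $\mathcal L_k=\{\emptyset\}$.

**Lemma 10.** *Each $\mathcal L_k$ is an $e^{3\epsilon}$-cover of $J_k$ with at most $\Lambda$ members. After the jobs are sorted by type and cost, all lists can be computed in time $O(n)+\Lambda^3\,\mathrm{poly}(q,\log n)$.*

A *selection* is a set $S=S_0\cup\dots\cup S_K$ with $S_k\in\mathcal L_k$ for all $k$. Truncated loads add over groups, so the errors of different groups do not multiply.

**Corollary 11.** *Some feasible selection $S$ satisfies $\Phi(S)\le e^{11\epsilon}\,\mathrm{OPT}$.*

### 4.4 Third Phase: Combining the groups

Let $\Delta_0=[0,1)$ and $\Delta_k=[2^{k-1},2^k)$ for $1\le k\le K$. Define the *local profile* of $S$ by
$$\tilde N_S(t)=|\{j\in J_k\cup\dots\cup J_{k+2L}:p_j^S>t\}|\qquad\text{for }t\in\Delta_k,$$
and $\tilde N_S(t)=0$ for $t\ge2^K$.

**Lemma 12.** *Every set $S$ satisfies $\Phi(\tilde N_S)\le\Phi(S)\le(1-\epsilon)^{-2}\,\Phi(\tilde N_S)$.*

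For a selection we have $\Phi(\tilde N_S)=\sum_{k=0}^Kf_k$, where $f_k=\int_{\Delta_k}W(\tilde N_S(t))\,dt$ depends only on $S_k,\dots,S_{k+2L}$. This permits the following dynamic program.

> **Algorithm 2: Combine**
>
> 1. For each $Z\in\mathcal Z$, let $\zeta=\epsilon Z/(K+1)$ and $\hat f_k=\lceil f_k/\zeta\rceil$. For $k=K,\dots,0$, all tuples of list members, and all integers $0\le z\le3q(K+1)$, compute
> $$D_k[S_k,\dots,S_{k+2L};z]=c(S_k)+\min_{S_{k+2L+1}\in\mathcal L_{k+2L+1}}D_{k+1}[S_{k+1},\dots,S_{k+2L+1};z-\hat f_k].$$
> Here $D_{K+1}[\emptyset,\dots,\emptyset;0]=0$. All other entries of $D_{K+1}$, and all entries with negative last index, are $\infty$.
> 2. Among all guesses and all entries $D_0[\,\cdot\,;z]\le B'$, choose one that minimizes $z\zeta$. Return its selection.

**Lemma 13.** *Algorithm 2 returns a feasible selection of value $(1+O(\epsilon))\,\mathrm{OPT}$. Its tables are computed in time $\Lambda^{2L+2}\,\mathrm{poly}(q,\log n)$.*

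Theorem 1 follows by combining the three phases. The running time is calculated at the end of Appendix A.

## 5 Conclusion

We gave a near-linear-time EPTAS for budgeted testing on related machines, and we showed that improving it to an FPTAS is equivalent to solving WEM in polynomial time. The best exponent of $1/\epsilon$ remains open. Our scheme attains $1/2$ up to logarithmic factors, while any exponent below $1/6$ would give a subexponential algorithm for WEM (Remark 16). It would also be interesting to allow several levels of testing per job.

## A Omitted Details from Section 4 (EPTAS for $\mathrm{SLTB_{TC}}$)

**Proof of Lemma 4.** Sort the jobs by nonincreasing $p_j^\wedge$ and test the longest prefix that fits into the budget. Let $p^*$ be the largest resulting size. Then $p^*\ge\max_jp_j^\vee$, and this solution has value at most $W(n)p^*\le n^2w_1p^*$.

Every feasible set has a job of size at least $p^*$. This is clear if $p^*$ is a lower processing time. Otherwise $p^*=p_j^\wedge$ for the first untested job $j$, and no feasible set contains all jobs up to and including $j$. Hence $\mathrm{OPT}\ge w_1p^*$. ∎

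**Proof of Lemma 5.** For an integer $i\ge0$, inequality (1) gives
$$i\,w_{i+1}\le\sum_{a=1}^i(w_a+w_{i+1-a})=2W(i).$$
So for $x\in(i,i+1)$ we have $xW'(x)\le2W(i)+(x-i)w_{i+1}\le2W(x)$. Thus $W(x)/x^2$ is nonincreasing, which proves the first claim.

By convexity and the first claim,
$$W(x+y)\le(1-\epsilon)\,W\!\left(\frac{x}{1-\epsilon}\right)+\epsilon\,W\!\left(\frac y\epsilon\right)\le\frac{W(x)}{1-\epsilon}+\frac{W(y)}{\epsilon}.$$
Integrate this with $x=N'(t)$ and $y=N''(t/\epsilon^2)$, and use $\int_0^\infty W(N''(t/\epsilon^2))\,dt=\epsilon^2\Phi(N'')$. ∎

**Proof of Lemma 6.** Let $p_{(1)}\ge p_{(2)}\ge\cdots$ be the elements of $P$, and put
$$h(t)=w_{N_P(t)}=\sum_i(w_i-w_{i-1})\,\mathbf 1[t<p_{(i)}].$$
The number $h(t)$ is a subgradient of $W$ at $N_P(t)$. Therefore
$$\Phi(\lambda N_Q)-\Phi(N_P)\ge\int_0^\infty h\cdot(\lambda N_Q-N_P)=\sum_i(w_i-w_{i-1})\big(\lambda G_Q(p_{(i)})-G_P(p_{(i)})\big)\ge0 .$$
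Lemma 5 finishes the proof. ∎

**Proof of Lemma 7.** An untested job with $p_j^\wedge>n^2p^*$ would contribute more than $\mathrm{OPT}$. So every optimal set tests these jobs, and committing preserves the optimum. Afterwards all sizes are at most $qn^4\le2^K$.

Rounding is monotone and maps $p$ to at most $(1+\epsilon)p+1$. Since $W(n)\le n^2w_1=\epsilon w_1p^*\le\epsilon\,\mathrm{OPT}$, the optimum grows to at most $(1+2\epsilon)\,\mathrm{OPT}$.

For the splitting step, fix a tested set, and identify a split job's decision with that of its second part. Let $N$ and $N'$ be the profiles before and after splitting. A tested split job contributes equally to both. An untested one contributes one extra unit to $N'(t)$ exactly when $t<p_j^\vee$, and in that case $p_j^\wedge>t/\epsilon^2$. Hence
$$N(t)\le N'(t)\le N(t)+N(t/\epsilon^2).$$
By Lemma 5, $\Phi(N')\le(1+3\epsilon)\Phi(N)$. This proves the first claim.

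For the second claim, take the same decisions in $\mathcal I$ and add the committed jobs. The budget is respected. Undoing the splitting and the rounding does not increase the profile. ∎

**Proof of Lemma 9.** The zero function forms its own class. Let $G=G_P\ne0$. Its right derivative is $N=N_P$. Since $G$ is concave and $G(0)=0$, we have $N(t)\le G(T)/T$ whenever $t\ge T>0$.

*Breakpoints.* For each $T\in\{2^{k-L},2^{k-L+1},\dots,2^{k-1}\}$, mark the following points of $[T,2T]$:

- the points $T(1+i/r)$ for $0\le i\le r$;
- for $1\le i\le r$, the least $\tau_i\in[T,2T]$ with $N(\tau_i)\le iG(T)/(rT)$, where $\tau_i=2T$ if there is no such point.

The function $N$ jumps only at points of $\Gamma$, so each $\tau_i$ has at most $q+1$ possible values. There are at most $2rL+1$ marked points in total. Let $H$ be the linear interpolation of $G$ between consecutive marked points.

Consider consecutive marked points $a<b$ in $[T,2T]$. Then $b-a\le T/r$. On $[a,b)$, the function $N$ stays on one side of each level $iG(T)/(rT)$, so it varies by at most $G(T)/(rT)$. It follows that $0\le G-H\le G(T)/r^2$ on $[a,b]$. As $H\ge G(T)$ there, we obtain
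$$H\le G\le(1+r^{-2})H\qquad\text{on }[2^{k-L},2^k].\tag{3}$$

*Classes.* The *signature* of $G$ consists of its marked points and the integers $\lfloor\log_{1+r^{-2}}G(t)\rfloor$ at these points. Let $G$ and $G'$ have the same signature, with interpolations $H$ and $H'$. Then $H'\le(1+r^{-2})H$, so (3) gives $G'\le\beta G$ on $[2^{k-L},2^k]$. Both functions are linear on $[0,2^{k-L}]$ and constant after $2^k$. The inequality therefore holds everywhere.

*Counting.* There are at most $(q+1)^{rL}$ choices for the marked points. The ratio $G(2^{k-L})/2^{k-L}$ is the number of positive elements of $P$, so it lies in $[1,2n]$. The first integer of the signature thus has $O(r^2\log(4n))$ possible values. By concavity, $1\le G(t)/G(2^{k-L})\le2^L$ at every marked point $t$. Given the first integer, each other integer thus has $O(r^2L)=q^{O(1)}$ possible values. Multiplying these counts proves the lemma. ∎

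**Proof of Lemma 10.** Consider a leaf $X$ with sizes $a\le b$, and a set $S\subseteq X$ that leaves $u$ jobs untested. The list contains a set $S'$ that leaves the $u'$ most expensive jobs untested, for some $u'$ with $u\le u'\le(1+\epsilon)u$. Then $c(S')\le c(S)$ and
$$G_{X,S'}(t)=u'\min(b,t)+(|X|-u')\min(a,t)\le(1+\epsilon)\,G_{X,S}(t).$$
So the leaf's list is a $(1+\epsilon)$-cover. It has $O(q\log(4n))$ members, which is at most $\Lambda$ for a suitable constant in the definition of $\Lambda$.

Costs and truncated loads are additive. If both children of a node have $\lambda$-covers, the unions therefore form a $\lambda$-cover, and the pruned list is a $\beta\lambda$-cover. At the root, the factor is at most $(1+\epsilon)\beta^d\le e^{3\epsilon}$.

No two kept sets have truncated loads in the same class of Lemma 9, since the earlier set would $\beta$-dominate the later one. So every list has at most $\Lambda$ members.

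We represent a set by its cost, the number of jobs of each size in $\Gamma_k$, and pointers to its two parts. Costs at the leaves come from prefix sums. By (2), domination can be checked at the at most $qL$ points of $\Gamma_k$. Each inner node thus takes time $\Lambda^3\,\mathrm{poly}(q,\log n)$, and there are at most $(K+1)q^3$ inner nodes. ∎

**Proof of Corollary 11.** Let $S^*$ be optimal for $\mathcal I'$. For each $k$, choose $S_k\in\mathcal L_k$ that $e^{3\epsilon}$-dominates $S^*\cap J_k$. The union $S$ is feasible, and its truncated load is at most $e^{3\epsilon}$ times that of $S^*$. Lemmas 6 and 7 give $\Phi(S)\le e^{6\epsilon}e^{5\epsilon}\,\mathrm{OPT}$. ∎

**Proof of Lemma 12.** Clearly $\tilde N_S\le N_S$, which gives the first inequality.

Let $t\in\Delta_k$, and let $j\in J_h$ be counted by $N_S(t)$ but not by $\tilde N_S(t)$. We cannot have $h<k$, since then $p_j^S\le2^{k-1}\le t$. So $h>k+2L$. The size of $j$ is positive, so (2) gives
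$$p_j^S>2^{h-L}\ge2^{k+L+1}>t/\epsilon^2 .$$
Hence $N_S(t)\le\tilde N_S(t)+N_S(t/\epsilon^2)$. For $t\ge2^K$ this is trivial. Lemma 5 now yields $\Phi(S)\le\Phi(\tilde N_S)/(1-\epsilon)+\epsilon\,\Phi(S)$, which rearranges to the second inequality. ∎

**Proof of Lemma 13.** By downward induction on $k$, the entry $D_k[S_k,\dots,S_{k+2L};z]$ is the least value of $\sum_{h\ge k}c(S_h)$ over all list choices that extend the given tuple and have $\sum_{h\ge k}\hat f_h=z$. So an entry $D_0[\,\cdot\,;z]\le B'$ describes a feasible selection $S$ with $\Phi(\tilde N_S)\le z\zeta$.

Take a correct guess $Z$ and the selection from Corollary 11. Its rounded total $z$ satisfies
$$z\zeta\le e^{11\epsilon}\,\mathrm{OPT}+\epsilon Z\le3Z .$$
Thus $z\le3q(K+1)$ is within the table, and the corresponding entry is at most $B'$. By Lemma 12, the returned selection has value at most
$$\frac{e^{11\epsilon}+2\epsilon}{(1-\epsilon)^2}\,\mathrm{OPT}=(1+O(\epsilon))\,\mathrm{OPT}.$$

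There are $\Lambda^{2L+1}\,\mathrm{poly}(q,\log n)$ entries, and each is a minimum of at most $\Lambda$ terms. The local profile has at most $q$ steps on $\Delta_k$. So $\hat f_k$ can be computed in time $\mathrm{poly}(q,\log n)$ from the stored counts and a table of $W(0),\dots,W(2n)$. ∎

**Proof of Theorem 1.** Feasibility and the ratio follow from Lemmas 7 and 13, after choosing $q$ to be a large enough constant multiple of the inverse of the desired accuracy.

Tabulating $W$ with a heap, sorting, recovering the tested set and building the schedule take time $O(n\log n)$. Rounding by binary search in $\Gamma$ takes time $O(n\log(qK))=O(n\log n+q\log q)$. The remaining work is
$$\Lambda^{2L+2}\,\mathrm{poly}(q,\log n)=(\log 4n)^{O(L)}\cdot2^{O(rL^2\log q)} .$$
Here $rL^2\log q=O(\sqrt q\,\log^4q)$. Also $L\log\log4n\le L^2+(\log\log4n)^2$, so $(\log4n)^{O(L)}\le2^{O(L^2)}\cdot O(\sqrt n)$. The inequality $xy\le x^2+y^2$ now bounds the remaining work by $O(n)+2^{O(\sqrt q\,\log^4q)}$. ∎

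## B Hardness of an FPTAS for $\mathrm{SLTB_{TC}}$

Statement (2) of Theorem 2 contains statement (1). The next two lemmas prove the other implications, including their unary versions.

**Lemma 14.** *An FPTAS on one machine puts WEM in P. An FPTAS on one machine for unary integer costs puts EM in P.*

*Proof.* Let the graph have sides $\{1,\dots,\nu\}$ and $\{\nu+1,\dots,2\nu\}$, edge set $E$, and weights $a_e$. Write $e=(u_e,v_e)$ with $u_e\le\nu<v_e$, and let $\rho(M)$ be the number of red edges in $M\subseteq E$. We may assume $k\le\nu$ and $A\le a(E)$.

Put $Q=a(E)+1$ and $A'=A+kQ$. Let $a'_e=a_e+Q$ if $e$ is red, and $a'_e=a_e$ otherwise. Then
$$\rho(M)=k\text{ and }a(M)\ge A\quad\Longleftrightarrow\quad\rho(M)\le k\text{ and }a'(M)\ge A' .\tag{4}$$

*The unperturbed instance.* Create a job for each edge $e$, with sizes $u_e$ and $v_e$. Let $M$ denote the set of *untested* jobs. For an integer $0\le t<2\nu$, the profile on $[t,t+1)$ equals $b(t)+x_M(t)$, where
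$$b(t)=|\{e\in E:u_e>t\}|,\qquad x_M(t)=|\{e\in M:u_e\le t<v_e\}| .$$
Set $x_M(2\nu)=0$. The degree in $M$ of a vertex $t\le\nu$ is $x_M(t)-x_M(t-1)$, and that of a vertex $t>\nu$ is $x_M(t-1)-x_M(t)$. So $M$ is a perfect matching if and only if $x_M$ equals $x^\circ(t):=\min(t,2\nu-t)$.

Let $y=b+x^\circ$. With unrestricted sums running over $0\le t<2\nu$, define
$$F^\circ=\sum_tW(y(t)),\qquad\Pi=\sum_t\big(y(t)+\tfrac12\big)x^\circ(t),\qquad\pi_e=\sum_{t=u_e}^{v_e-1}\big(y(t)+\tfrac12\big).$$
On one machine, $W(i)=i(i+1)/2$ for integers $i$. Expanding around $y$ shows that the value of $M$ is
$$F_0(M)=F^\circ+\big(\pi(M)-\Pi\big)+\tfrac12\sum_t\big(x_M(t)-x^\circ(t)\big)^2 .\tag{5}$$

*The actual instance.* Let $\delta=1/(4(\nu+1))$ and $\mu=1/(4(a'(E)+1))$. Increase the upper size of each red job $e$ by $\delta/(2\nu+1-v_e)$. Set
$$c_e=\pi_e+\mu a'_e,\qquad B=c(E)-\Pi-\mu A' .$$
Let $F(M)\ge F_0(M)$ be the new value of $M$. Testing $E\setminus M$ is feasible if and only if
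$$\pi(M)-\Pi\ge\mu\big(A'-a'(M)\big).\tag{6}$$

Suppose that $M$ satisfies (6) but is not a perfect matching. Then $\pi(M)-\Pi\ge-1/4$, and the last term of (5) is at least $1/2$. Hence $F(M)\ge F^\circ+1/4\ge F^\circ+\delta(k+1)$.

Now suppose that $M$ is a perfect matching. Then $\pi(M)=\Pi$, so (6) is equivalent to $a'(M)\ge A'$. Since $\delta<1$, a job $e\in M$ is the $(2\nu+1-v_e)$-th largest both before and after the perturbation. So $F(M)=F^\circ+\delta\rho(M)$.

*Deciding WEM.* By (4), a yes-instance has $B\ge0$ and $\mathrm{OPT}\le F^\circ+\delta k$. A no-instance has $B<0$ or $\mathrm{OPT}\ge F^\circ+\delta(k+1)$. We have $y(t)\le2\nu^2$, so $F^\circ\le8\nu^5$. An approximation with
$$\epsilon=\frac{\delta}{2(F^\circ+1)}=\Omega(\nu^{-6})$$
therefore separates the two cases.

For EM, take $a\equiv0$ and $A=0$. Multiplying the costs and the budget by $1/\mu$ then makes them polynomially bounded integers. ∎

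The converse applies the standard passage from exact problems to approximation schemes [19] to the assignment formulation used in [3, 7].

**Lemma 15.** *Given an oracle for WEM, there is an FPTAS on related machines. For unary integer costs, an oracle for EM suffices.*

*Proof.* Scale the costs to integers. For each $Z\in\mathcal Z$, put $\zeta=\epsilon Z/n$ and build a bipartite multigraph between jobs and positions $1,\dots,n$. For each job $j$, position $i$ and $\sigma\in\{\vee,\wedge\}$ with $w_ip_j^\sigma\le Z$, add an edge of length $\lceil w_ip_j^\sigma/\zeta\rceil$. Its cost is $c_j$ if $\sigma=\vee$ and $0$ otherwise.

A perfect matching of length $z$ and cost at most $B$ gives a feasible set of value at most $z\zeta$. For a correct guess, some such matching has $z\zeta\le\mathrm{OPT}+\epsilon Z\le(1+2\epsilon)\,\mathrm{OPT}$. So it suffices to search, for each guess and each $z\le n\lceil n/\epsilon\rceil$, for a perfect matching of length exactly $z$ and cost at most $B$.

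Replace each edge of length $\ell$ by a path of $2\ell+3$ edges. A perfect matching uses either all odd-numbered edges of this path, which corresponds to choosing the original edge, or all even-numbered ones. Color $\ell$ of the odd-numbered edges red, and put the cost on the first edge. This is a WEM instance of size polynomial in the input and $1/\epsilon$. A matching is recovered from the oracle by deleting edges as long as the answer remains yes.

For unary costs, let $C=c(J)$. Before subdividing, give an edge of length $\ell$ and cost $\kappa$ the new length $\ell(C+1)+\kappa$. Every perfect matching costs at most $C$, so its new length determines its old length and its cost. It suffices to query EM with the targets $z(C+1)+b$ for integers $0\le b\le\min(B,C)$. ∎

EM has a randomized polynomial-time algorithm with one-sided error [17]. Repeating it to make all oracle answers correct with high probability gives the randomized FPTAS for unary costs. This completes the proof of Theorem 2.

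**Remark 16.** The proof of Lemma 14 uses $\epsilon=\Omega(\nu^{-6})$. A scheme that runs in time $2^{O(\epsilon^{-\alpha})}$ times a polynomial, with $\alpha<1/6$, would therefore solve WEM in time $2^{o(\nu)}$ times a polynomial.

## C Oblivious $\mathrm{SLTB_{TC}}$

An oblivious algorithm chooses the tested set without knowing $p^\vee$, and then schedules the resulting sizes optimally. Following [7], we use the *auxiliary instance* in which every $p_j^\vee$ is replaced by $0$. Its optimum is at most $\mathrm{OPT}$. The dynamic program of [7] for this instance extends to related machines.

**Lemma 17.** *The auxiliary instance has an FPTAS on related machines.*

*Proof.* Sort the jobs by nonincreasing $p_j^\wedge$. If $j$ is the $i$-th untested job in this order, it contributes $w_ip_j^\wedge$. For each guess $Z$ for the auxiliary instance, round these contributions up to multiples of $\epsilon Z/n$.

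For every prefix of the jobs, every number of untested jobs, and every rounded total up to $2Z$, compute the least testing cost. Each step branches on whether the next job is tested. The table has size $\mathrm{poly}(n/\epsilon)$. For a correct guess, the best feasible entry has value at most $1+2\epsilon$ times the optimum. ∎

**Proof of Theorem 3.** Use Lemma 17 to compute a $(1+\frac1{2n})$-approximate set $S$ for the auxiliary instance, and test $S$. Let $N^0$ be its profile in the auxiliary instance, and let $S^*$ be optimal for the true instance.

A job outside $S$ has the same size in both instances. A job $j\in S$ has size $p_j^\vee\le p_j^{S^*}$. Hence $N_S\le N^0+N_{S^*}$.

For an integer $0\le x\le n$, inequality (1) and $W(x)\le nw_x$ give
$$W(2x)=\sum_{i=1}^x(w_{2i-1}+w_{2i})\le\sum_{i=1}^x(w_{i-1}+3w_i)=4W(x)-w_x\le\Big(4-\frac1n\Big)W(x).$$
By convexity, all integers $0\le x,y\le n$ therefore satisfy
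$$W(x+y)\le\frac{W(2x)+W(2y)}2\le\Big(2-\frac1{2n}\Big)\big(W(x)+W(y)\big).$$
Integrating with $x=N^0(t)$ and $y=N_{S^*}(t)$ yields
$$\Phi(S)\le\Big(2-\frac1{2n}\Big)\big(\Phi(N^0)+\mathrm{OPT}\big)\le\Big(2-\frac1{2n}\Big)\Big(2+\frac1{2n}\Big)\mathrm{OPT}\le4\,\mathrm{OPT}.\qquad∎$$
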